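\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[The Brauer-Manin obstruction on open varieties]
{The Brauer-Manin obstruction for zero-cycles\\ on open varieties}
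\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Colliot-Th\'el\`ene, Sansuc, Kato and Saito predicts that the
Brauer group governs weak approximation for zero-cycles on smooth projective
varieties over a number field. We show that it implies its analogue for all
smooth quasi-projective varieties, which is a strong approximation statement
for Wiesend's tame ideal class group. The proof replaces an open variety,
modulo a given integer, by a smooth projective one.
This replacement is unconditional and also applies over $p$-adic fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Brauer-Manin pairing}
Let $U$ be a smooth variety over a field of characteristic zero.
Yamazaki \cite{yam} attached to $U$ tame ideal class groups $C_r(U)$, $r\ge 0$,
and identified them with motivic homology:
\begin{equation}\label{ident}
C_r(U)\cong H^M_{-r}(U,\Z(-r)).
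\end{equation}
The group $C_0(U)$ is Suslin's singular homology of degree zero.
It is a quotient of the group $Z_0(U)$ of zero-cycles, and it is $CH_0(U)$
if $U$ is proper. Over a $p$-adic field, evaluation of Brauer classes induces
\[ \psi_U : C_0(U)\to \Br(U)^*:=\Hom(\Br(U),\Q/\Z) \]
\cite[Proposition 1.5]{yam}.
The main reason to study $\psi_U$ is the global problem: do these local
pairings decide which families of local zero-cycles come from a global one?
We prove that, as a question about all varieties, this problem is no harder in
the open case than in the projective case.

\subsection{Open varieties over a number field}
Let $k$ be a number field, and let $U$ be a smooth, geometrically integral,
quasi-projective variety over $k$. For a place $v$, put $U_v=U\times_k k_v$.
Choose a model $\mathcal U$ of $U$ over a ring of $S$-integers.
For $v\notin S$, a zero-cycle on $U_v$ is \emph{integral} if each point $x$ of
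its support extends to a point of $\mathcal U$ with values in the ring of
integers of $k_v(x)$.
An \emph{adelic zero-cycle} is a family $(z_v)\in\prod_v Z_0(U_v)$ with $z_v$
integral for almost all $v$. This notion does not depend on $\mathcal U$.
For $\beta\in\Br(U)$ the sum
\[ \langle (z_v),\beta\rangle=\sum_v \inv_v\,\beta(z_v)\in\Q/\Z \]
is finite, and it vanishes if all $z_v$ come from one cycle on $U$.

For $n\in\Z_{>0}$, put $C_0(U_v;n)=C_0(U_v)/n$ if $v$ is finite.
If $v$ is infinite, let $C_0(U_v;n)$ be the quotient of $C_0(U_v)/n$ by the
norms of zero-cycles over $\bar k_v$.

\begin{definition}\label{defE}
We say that $U$ \emph{satisfies} (E) if the following holds.
For every adelic zero-cycle $(z_v)$ orthogonal to $\Br(U)$ and every
$n\in\Z_{>0}$, there is $z\in Z_0(U)$ having the same class as $z_v$ in
$C_0(U_v;n)$ for every place $v$.
\end{definition}

It is conjectured that every smooth projective geometrically integral variety
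satisfies (E). The conjecture goes back to Colliot-Th\'el\`ene and Sansuc
\cite{cts} and to Kato and Saito \cite{ks}; see \cite{ct}.
It is usually stated as the exactness of a complex of completed Chow groups
\cite{wit,hw}, which implies the property above.
It is known for curves whose Jacobian has finite Tate-Shafarevich group
\cite{saito}, for conic bundles over the line \cite{sal}, for many other
fibrations \cite{hw}, and for smooth compactifications of homogeneous spaces
of linear groups \cite{hw2}.

For open $U$, property (E) is a form of strong approximation.
The group $C_0(U_v)$ remembers how a point approaches the boundary, and the
class of $z$ has to be integral modulo $n$ wherever $z_v$ is integral.
For $U=\G_m$ it already contains the description of the kernel of the global
reciprocity map. Adelic zero-cycles and Suslin homology of non-proper
varieties also appear in the work of Balestrieri and Berg \cite{bb}.
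Our main result is the following.

\begin{theorem}\label{main}
Let $k$ be a number field and $d\in\Z_{>0}$.
Suppose that every smooth projective geometrically integral variety of
dimension $2d+2$ over $k$ satisfies {\rm (E)}.
Then so does every smooth quasi-projective geometrically integral variety of
dimension $d$ over $k$.
\end{theorem}

No condition is placed on the boundary or on the logarithmic Kodaira
dimension. Read in the other direction, the theorem says that any open
variety violating (E) yields a counterexample to the projective conjecture.

\subsection{Projective substitutes}
A compactification of $U$ cannot serve for the proof, since it loses both the
boundary classes in $C_0(U)$ and the ramified classes in $\Br(U)$.
We use a variety of larger dimension instead.

\begin{definition}\label{subst}
Let $U$ be a smooth geometrically integral variety over a field $F$ of
characteristic zero, and let $n\in\Z_{>0}$.
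A \emph{projective substitute of level $n$} for $U$ consists of a smooth
projective geometrically integral variety $W$, a dense open subset
$W^\circ\subset W$, and a morphism $g:W^\circ\to U$, with the following
properties.
\begin{enumerate}
\item For every field extension $F'/F$ and every $r\ge0$, the map $g_*$
induces a homomorphism
\[ \pi: C_r(W_{F'})/n\to C_r(U_{F'})/n. \]
That is, $C_r(W^\circ_{F'})\to C_r(W_{F'})$ is surjective and $g_*$ maps its
kernel into $nC_r(U_{F'})$.
\item The map $g^*:\Br(U)\to\Br(W^\circ)$ is injective, and
\[ g^*(\Br(U)[n])\subset\Br(W)\subset g^*\Br(U). \]
In particular $g^*$ gives an isomorphism $\Br(U)[n]\cong\Br(W)[n]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{exist}
Let $U$ be a smooth quasi-projective geometrically integral variety of
dimension $d>0$ over a field $F$ of characteristic zero, and let
$n\in\Z_{>0}$. Then $U$ has a projective substitute of level $n$ and dimension
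$2d+2$. It can be chosen to have the following further property.
\begin{enumerate}
\item If $F$ is a number field, a given adelic zero-cycle $(z_v)$ on $U$ has
the form $(g_*w_v)$ with $w_v\in Z_0(W^\circ_v)$.
\item If $F$ is a finite extension of $\Q_p$, finitely many given zero-cycles
on $U$ lie in $g_*Z_0(W^\circ)$.
\end{enumerate}
\end{theorem}

The variety $W$ is fibered over a compactification of $U$, with fibers of
multiplicity $n$ along the boundary.
We build it by Kawamata's covering construction \cite[Theorem 17]{kaw},
applied to a projective bundle. It plays the role that a Godeaux-Serre variety
plays for a classifying space, here for the orbifold obtained by taking
$n$-th roots of the boundary components.
Using multiple fibers to constrain local points is a familiar idea;
see \cite{css}.
Two points need care: the covering must create no new Brauer classes, and the
given cycles must lift at all places at once.

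\subsection{Open varieties over a $p$-adic field}
Gazaki and Rathore \cite{gr} compared the Albanese kernels of open and
projective surfaces over a $p$-adic field.
Theorem \ref{exist} gives a comparison of a different kind, for the
Brauer-Manin pairing. It holds in every dimension and for every $n$, including
multiples of $p$.

\begin{corollary}\label{local}
Let $U$ be a smooth quasi-projective geometrically integral variety of
positive dimension over a finite extension of $\Q_p$, and let $n\in\Z_{>0}$.
Let $\Lambda$ be a finite subgroup of $\ker(\psi_U/n)$.
Then there is a projective substitute $W$ of level $n$ such that
\[ \coker(\psi_W/n)\cong\coker(\psi_U/n),\qquad
   \Lambda\subset\pi(\ker(\psi_W/n))\subset\ker(\psi_U/n). \]
\end{corollary}

\begin{remark}
We state plainly what is not proved.
Theorem \ref{main} is a reduction, and it establishes no new case of the
projective conjecture.
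Its conclusion is a congruence modulo $n$; we do not show that $z$ can be
taken to be an integral cycle.
Nor do we settle the main local question, Colliot-Th\'el\`ene's conjecture
\cite{ct} that the Albanese kernel over a $p$-adic field is the sum of a finite
group and a divisible group. Its prime-to-$p$ part is the subject of \cite{ss}.
\end{remark}

\subsection{Conventions}
For an abelian group $A$, the groups $A[n]$ and $A/n$ are the kernel and
cokernel of multiplication by $n$, and $f/n$ means $f\otimes\Z/n$.
From now on $F$ has characteristic zero.
A finite family of effective divisors on a smooth variety is called
\emph{transversal} if, at every point, local equations of the members through
that point form part of a regular system of parameters.

\section{Motivic homology and multiple fibers}\label{sect-mot}

\subsection{The Gysin sequence}
We use two facts recalled in \cite[\S 2.1]{yam}.
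For smooth $V$ we have $H^M_i(V,\Z(j))=0$ if $j>i$.
For a smooth closed subvariety $Z\subset V$ of pure codimension $c>0$ there is
an exact sequence
\begin{multline*}
H^M_{i+1-2c}(Z,\Z(j-c))\overset{\partial}{\to} H^M_i(V\setminus Z,\Z(j))\\
\to H^M_i(V,\Z(j))\to H^M_{i-2c}(Z,\Z(j-c)).
\end{multline*}
Take $i=j=-r$ and use \eqref{ident}.
The last term then vanishes, and so does the first if $c\ge2$.
For $c=1$ we obtain an exact sequence
\begin{equation}\label{gysin}
C_{r+1}(Z)\overset{\partial}{\to}C_r(V\setminus Z)\to C_r(V)\to0.
\end{equation}

\begin{lemma}\label{codim2}
If $Z$ is any closed subset of codimension at least two in a smooth variety
$V$, then $C_r(V\setminus Z)\to C_r(V)$ is bijective.
\end{lemma}

\begin{proof}
Stratify $Z$ by smooth equidimensional subvarieties, and remove the strata one
at a time, beginning with a closed one.
\end{proof}

We also need D\'eglise's ramification formula \cite[Theorem 4.26]{deg}, in the
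following special case.
Let $g:V'\to V$ be a morphism of smooth varieties, and let $Z\subset V$ and
$Z'\subset V'$ be smooth divisors with $g^*Z=nZ'$. Then
\begin{equation}\label{ram}
g_*\circ\partial=n\,\partial\circ g_*
\quad\text{as maps }\ C_{r+1}(Z')\to C_r(V\setminus Z).
\end{equation}
(The formula in \cite{deg} involves the $n$-series of a formal group law.
For Voevodsky's motives this law is additive.)

\subsection{Fibers of multiplicity $n$}

\begin{proposition}\label{multiple}
Let $g:W\to X$ be a flat surjective morphism of smooth projective varieties
over $F$. Let $D\subset X$ be a reduced divisor.
Suppose that $g^*D=nE$, where the divisor $E$ is smooth above the smooth locus
of $D$. Put $U=X\setminus D$ and $W^\circ=g^{-1}(U)$.
\begin{enumerate}
\item The map $C_r(W^\circ)\to C_r(W)$ is surjective, and $g_*$ maps its kernel
into $nC_r(U)$.
\item We have $g^*(\Br(U)[n])\subset\Br(W)$.
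\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the singular locus of $D$.
Since $g$ is flat, $g^{-1}(\Sigma)$ has codimension at least two in $W$.
Put $W'=W\setminus g^{-1}(\Sigma)$.
By Lemma \ref{codim2} we have $C_r(W')=C_r(W)$.
By \eqref{gysin}, the map $C_r(W^\circ)\to C_r(W')$ is surjective, with kernel
$\partial C_{r+1}(E\cap W')$.
Now (1) follows from \eqref{ram}, applied to $W'\to X\setminus\Sigma$.

Let $\beta\in\Br(U)[n]$.
The residue of $g^*\beta$ along a component of $E$ is $n$ times the
restriction of a residue of $\beta$, so it is zero.
Purity for the Brauer group gives (2).
\end{proof}

\section{Kummer coverings}\label{sect-kummer}

We fix $U$, $d$ and $n$ as in Theorem \ref{exist}.
By Hironaka's theorem, $U=X\setminus(D_1\cup\dots\cup D_m)$ with $X$ smooth
projective and $(D_i)$ a transversal family of divisors.
Let $s_i\in H^0(X,\cO(D_i))$ be the section defining $D_i$.
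Put $D_0=0$ and $s_0=1$.
Choose a line bundle $L$ such that $L_i:=L(-D_i)$ is globally generated for
$0\le i\le m$. Set
\[ J=\{0,\dots,m\}\times\{1,\dots,2d+3\}. \]
We write $i(j)$ for the first coordinate of $j\in J$, and call the fibers of
$j\mapsto i(j)$ the \emph{blocks} of $J$.

\subsection{Choice of linear forms}
We use the following form of Bertini's theorem.

\begin{lemma}\label{bertini}
Let $V$ be a smooth variety over $F$ with a transversal family of divisors
$(\Delta_i)$. For $j\in J$, let $\mu_j$ be a section of a line bundle $M_j$,
and let $\Gamma_j\subset H^0(V,M_j)$ be a finite-dimensional subspace
generating $M_j$.
Then, for $(\gamma_j)$ in a dense Zariski open subset of $\prod_j\Gamma_j$, the
$\Delta_i$ and the zero divisors of the $\mu_j+\gamma_j$ form a transversal
family.
\end{lemma}

\begin{proof}
Let $\Delta$ be $V$ or an intersection of some of the $\Delta_i$, and let
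$J'\subset J$. The locus in $\Delta\times\prod_j\Gamma_j$ on which
$\mu_j+\gamma_j$ vanishes for all $j\in J'$ is an affine bundle over $\Delta$,
of codimension $|J'|$. Apply generic smoothness to its projection to
$\prod_j\Gamma_j$.
\end{proof}

The forms are chosen in two steps.
In \S\ref{sect-nf}, the first step will take care of almost all places, and the
second of the remaining ones.

\smallskip\noindent
{\it Step 1.}
Put $P_0=X\times\PP^{d+1}$. Choose
\[ \ell_j^0\in H^0(P_0,L_{i(j)}\boxtimes\cO(1))=H^0(X,L_{i(j)})^{\oplus(d+2)}
   \qquad(j\in J) \]
with the following two properties.
\begin{itemize}
\item[(a)] The zero divisors of the $\ell_j^0$ and the pull-backs of
$D_1,\dots,D_m$ form a transversal family on $P_0$.
\item[(b)] At every geometric point $x$ of $X$, the linear forms $\ell_j^0(x)$
are non-zero and pairwise non-proportional.
\end{itemize}
A general choice satisfies (a) by Lemma \ref{bertini}.
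It satisfies (b) because the $L_i$ are globally generated, and the matrices of
rank at most one have codimension $d+1>\dim X$ among all $2\times(d+2)$
matrices.

\smallskip\noindent
{\it Step 2.}
Let $A$ be a line bundle on $X$ such that every $L_i\otimes A$ is globally
generated. Put
\[ P=\Proj\Sym(\cO_X^{\oplus(d+2)}\oplus A), \]
so that $\dim P=2d+2$. The two projections of
$\cO_X^{\oplus(d+2)}\oplus A$ define a divisor $P_0\subset P$ and a section
$\epsilon:X\to P$. We have
\[ H^0(P,\cO(1)\otimes L_i)=H^0(X,L_i)^{\oplus(d+2)}\oplus H^0(X,L_i\otimes A). \]
For $b=(b_j)\in B:=\prod_jH^0(X,L_{i(j)}\otimes A)$, put
$\ell_j=(\ell_j^0,b_j)$.
This section restricts to $\ell_j^0$ on $P_0$ and to $b_j$ along $\epsilon$.
Let $H_j\subset P$ be its zero divisor.

We call $b$ \emph{admissible} if the $H_j$ and the pull-backs of
$D_1,\dots,D_m$ form a transversal family on $P$.
Transversality holds at the points of $P_0$ for every $b$, by (a).
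On $P\setminus P_0$ the sections $(0,b_j)$ generate
$\cO(1)\otimes L_{i(j)}$.
By Lemma \ref{bertini}, the admissible $b$ therefore contain a dense Zariski
open subset of $B$.

\subsection{The covering}
Fix an admissible $b$. The products $\sigma_j=s_{i(j)}\ell_j$ are all sections
of the same line bundle $\cO(1)\otimes L$.
Let $\Theta$ be the free abelian group of formal Laurent monomials of degree
zero in the $\sigma_j$. It has rank $|J|-1$ and maps to $F(P)^*$.
Let $W$ be the normalization of $P$ in the \'etale algebra
\[ F(P)\otimes_{F[\Theta]}F[\tfrac1n\Theta]. \]
This algebra is obtained by adjoining $n$-th roots of the members of any basis
of $\Theta$. Let $g:W\to X$ be the projection, and put $W^\circ=g^{-1}(U)$.

\begin{lemma}\label{smooth}
The scheme $W$ is smooth and projective, and $g$ is flat and surjective.
We have $g^*D_i=nE_i$ for a transversal family $(E_1,\dots,E_m)$ on $W$.
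\end{lemma}

\begin{proof}
Let $y\in P$. At most $\dim P=2d+2$ of the $H_j$ pass through $y$.
Hence the $i$-th block contains an index $j_i$ with $\ell_{j_i}(y)\ne0$.
The elements
\[ \sigma_{j_i}/\sigma_{j_0}\quad(1\le i\le m),\qquad
   \sigma_j/\sigma_{j_{i(j)}}\quad(j\notin\{j_0,\dots,j_m\}) \]
form a basis of $\Theta$.
Near $y$, they are local equations of the pull-back of $D_i$ and of $H_j$
respectively; they are units if the divisor misses $y$.
Those which vanish at $y$ form part of a regular system of parameters.

Adjoining their $n$-th roots therefore gives a regular finite flat cover of a
neighborhood of $y$, which must be the normalization.
On this cover, the $n$-th roots of the equations vanishing at $y$ form part of
a regular system of parameters at each point above $y$.
All assertions follow.
\end{proof}

\begin{lemma}\label{fibers}
Every fiber of $g:W^\circ\to U$ is a geometrically integral complete
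intersection of dimension $d+2$ in $\PP^{|J|-1}$.
In particular $W$ is geometrically integral.
\end{lemma}

\begin{proof}
The $s_i$ are invertible on $U$, so the $\sigma_j$ have no common zero on
$P_U$. They define a morphism $P_U\to\PP^{|J|-1}$, which is a linear embedding
on each fiber $P_x$.
The pull-back of the map $(u_j)\mapsto(u_j^n)$ along this morphism is smooth,
by transversality, and so it equals $W^\circ$.
Thus $W_x$ is the inverse image of a linear subspace of dimension $d+2$ under
the $n$-th power map. It is a complete intersection.

By (b), the $\sigma_j(x)$ define distinct hyperplanes of $P_x$.
Their ratios are therefore independent modulo $n$-th powers in the geometric
function field of $P_x$.
By Kummer theory, $W_x$ is geometrically irreducible and generically smooth.
Being a complete intersection, it is geometrically reduced.
The last assertion follows since $g$ is flat.
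\end{proof}

\begin{proposition}\label{issubst}
For every admissible $b$, the triple $(W,W^\circ,g)$ is a projective substitute
of level $n$ for $U$.
\end{proposition}

\begin{proof}
By Lemma \ref{smooth}, the hypotheses of Proposition \ref{multiple} hold for
$D=\sum D_i$ over every extension of $F$.
This gives Definition \ref{subst} (1) and the first inclusion in (2).

Put $K=F(X)$. The generic fiber $W_K$ is smooth because $W$ is smooth and $F$
has characteristic zero. It is a complete intersection of dimension
$d+2\ge3$, so $\Br(K)\to\Br(W_K)$ is bijective \cite[Proposition A.1]{pv}.
The Brauer group of a smooth integral variety injects into that of its
function field. Hence $g^*$ is injective on $\Br(U)$.

Let $\alpha\in\Br(W)$, and let $\beta\in\Br(K)$ have the same image in
$\Br(W_K)$. Let $\xi$ be a point of codimension one on $U$.
By Lemma \ref{fibers}, the fiber $W_\xi$ is geometrically integral.
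Its generic point $\eta$ thus has ramification index one over $\xi$, and
$H^1(F(\xi),\Q/\Z)\to H^1(F(\eta),\Q/\Z)$ is injective.
This map sends the residue of $\beta$ at $\xi$ to the residue of $\alpha$ at
$\eta$, which is zero.
By purity $\beta\in\Br(U)$, and $g^*\beta=\alpha$ on $W^\circ$.
\end{proof}

This proves the first assertion of Theorem \ref{exist}.

\subsection{Points on prescribed fibers}

\begin{lemma}\label{lift}
Let $F'$ be a local field containing $F$, and let $T$ be a finite set of closed
points of $U_{F'}$. Suppose that the restriction maps
\[ H^0(X_{F'},L_i\otimes A)\to H^0(T,L_i\otimes A)\qquad(0\le i\le m) \]
are surjective.
Then there is a non-empty subset $\Omega\subset B\otimes_FF'$, open for the
topology of $F'$, with the following property.
If $b\in B$ is admissible and lies in $\Omega$, then $W_x$ has an
$F'(x)$-rational point for every $x\in T$.
\end{lemma}

\begin{proof}
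Let $\Omega$ be the set of $b$ such that, for every $x\in T$, the values
$s_{i(j)}(x)b_j(x)$ are non-zero and their ratios are $n$-th powers in $F'(x)$.
This set is open, since the $n$-th powers are open in $F'(x)^*$.
It is non-empty, since by hypothesis we can make all the ratios equal to $1$.
These values are those of the $\sigma_j$ at $\epsilon(x)$.
So $\epsilon(x)$ lifts to a rational point of $W_x$.
\end{proof}

\section{Varieties over a number field}\label{sect-nf}

In this section $F=k$ is a number field.

\medskip\noindent
{\it Proof of Theorem \ref{exist} (1).}
Let $(z_v)$ be an adelic zero-cycle on $U$.
Carry out Step 1 of \S\ref{sect-kummer}.
Then choose a finite set $S$ of places, containing the infinite ones, such that
the following conditions hold.
\begin{itemize}
\item The integer $n$ is a unit in $\cO_S$.
\item The data $X$, $D_i$, $L$, $s_i$, $\ell_j^0$ extend to a projective model
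$\mathcal X$ over $\cO_S$, and (b) holds at every geometric point of
$\mathcal X$.
\item For $v\notin S$, the cycle $z_v$ is integral for the open subset
$\mathcal U\subset\mathcal X$ on which all $s_i$ are invertible.
\end{itemize}
The second condition can be met because the locus where (b) fails is closed
and misses the generic fiber.

Next choose $A$ so ample that Lemma \ref{lift} applies to the support of $z_v$
for each $v\in S$. Let $\Omega_v\subset B\otimes k_v$ be the resulting open
sets. By weak approximation on a dense open subset of an affine space, there
is an admissible $b\in B$ lying in every $\Omega_v$.
Let $W$ be the corresponding variety.

It suffices to show that, for every place $v$ and every $x$ in the support of
$z_v$, the fiber $W_x$ has a zero-cycle of degree one over $k_v(x)$.
For $v\in S$ this is Lemma \ref{lift}.

Let $v\notin S$, and let $R$ be the ring of integers of $k_v(x)$, so that
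$x\in\mathcal U(R)$. We look only at the part of $W_x$ above $P_{0,x}$, which
does not depend on $A$ or $b$.
After trivializing $x^*L$, the $s_{i(j)}(x)\ell_j^0(x)$ are linear forms on
$\PP^{d+1}_R$. Their reductions are non-zero and pairwise non-proportional.
Let $Y\subset\PP^{d+1}_R$ be the complement of their zero loci.
Let $Y'\to Y$ be the $\mu_n^{|J|-1}$-torsor obtained by adjoining $n$-th roots
of their ratios.

The generic fiber of $Y'$ is a subvariety of $W_x$.
Since $n\in R^*$, the scheme $Y'$ is smooth over $R$.
Its special fiber is geometrically irreducible, by the Kummer argument of
Lemma \ref{fibers}.
By the Lang-Weil estimate, this special fiber has points over the extensions
of the residue field of all large degrees.
Hensel's lemma lifts them to points of $W_x$ over unramified extensions of
$k_v(x)$ of the same degrees.
Two consecutive degrees give a zero-cycle of degree one.
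\qed

\medskip\noindent
{\it Proof of Theorem \ref{main}.}
Let $U$ have dimension $d$. Let $(z_v)$ be an adelic zero-cycle orthogonal to
$\Br(U)$, and let $n\in\Z_{>0}$.
Take $W$ and $(w_v)$ as in Theorem \ref{exist} (1).

Let $\alpha\in\Br(W)$. By Definition \ref{subst} (2), its restriction to
$W^\circ$ is $g^*\beta$ for some $\beta\in\Br(U)$. The projection formula gives
\[ \langle(w_v),\alpha\rangle=\langle(g_*w_v),\beta\rangle
   =\langle(z_v),\beta\rangle=0. \]
As $W$ is projective of dimension $2d+2$, it satisfies (E) by hypothesis.
So there is $w\in Z_0(W)$ having the same class as $w_v$ in $C_0(W_v;n)$ for
every $v$. Since $C_0(W^\circ)\to CH_0(W)$ is surjective, we may take $w$ to be
supported on $W^\circ$. Put $z=g_*w$.

For each $v$, the homomorphism $\pi:CH_0(W_v)/n\to C_0(U_v)/n$ sends $w$ to $z$
and $w_v$ to $z_v$. If $v$ is infinite, $\pi$ also sends norms from $\bar k_v$
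to norms, because every class over $\bar k_v$ is represented by a cycle on
$W^\circ$. Therefore $z$ and $z_v$ have the same class in $C_0(U_v;n)$ for
every $v$.
\qed

\begin{remark}
The degree of $z$ can be controlled exactly.
Orthogonality to $\Br(k)$ forces the $z_v$, for $v$ finite, to have a common
degree $\delta$. Choose a closed point $x_0\in U$, of degree $e$, and apply (E)
with $ne$ in place of $n$. We get $z$ of degree $\delta+ane$ with $a\in\Z$.
Then $z-anx_0$ has degree $\delta$ and the required classes modulo $n$.
\end{remark}

\begin{remark}
If $n>1$ and $m>0$, the generic fiber of $g$ is not rationally connected.
Indeed, a rationally connected fibration has no multiple fiber in codimension
one, by the theorem of Graber, Harris and Starr \cite{ghs}.
For this reason the fibration theorems of \cite{hw} do not apply to $g$.
\end{remark}

\section{Varieties over a $p$-adic field}\label{sect-padic}

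In this section $F=k$ is a finite extension of $\Q_p$.

\medskip\noindent
{\it Proof of Theorem \ref{exist} (2).}
Let $T$ be the union of the supports of the given cycles.
Choose $A$ so ample that Lemma \ref{lift} applies to $T$ with $F'=k$.
The resulting open subset of $B$ is Zariski dense, so it contains an
admissible $b$.
For this $b$, each $x\in T$ is the image of a point of $W^\circ$ with the same
residue field.
\qed

\medskip\noindent
{\it Proof of Corollary \ref{local}.}
The target of $\psi_U/n$ is $\Br(U)^*/n=\Br(U)[n]^*$.
This group is finite, since $H^2_{\mathrm{et}}(U,\mu_n)$ is finite.
Choose finitely many zero-cycles on $U$ which represent all elements of
$\Lambda$, and whose images exhaust the image of $\psi_U/n$.
Apply Theorem \ref{exist} (2) to these cycles.
By the projection formula we have a commutative diagram
\[
\begin{matrix}
CH_0(W)/n & \overset{\psi_W/n}{\longrightarrow} & \Br(W)[n]^*\\[2pt]
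\big\downarrow{\scriptstyle\pi} & & \big\downarrow{\scriptstyle\cong}\\[2pt]
C_0(U)/n & \overset{\psi_U/n}{\longrightarrow} & \Br(U)[n]^*.
\end{matrix}
\]
By the choice of cycles, the right vertical map identifies the images of the
horizontal maps. This gives the isomorphism of cokernels.
The diagram also shows that $\ker(\psi_W/n)=\pi^{-1}(\ker(\psi_U/n))$.
As $\Lambda$ lies in the image of $\pi$, the two inclusions follow.
\qed

\begin{example}
For $p$ odd, Yamazaki \cite[\S 6.2]{yam} found open subsets $U$ of Ch\^atelet
surfaces with $\ker(\psi_U/n)\cong(\Z/2)^2$ for all sufficiently divisible $n$.
For their smooth compactifications this kernel is zero when $n$ is sufficiently
divisible.
For each such $n$, Corollary \ref{local} gives a smooth projective variety $W$
of dimension six, fibered over a compactification of $U$, for which
$\ker(\psi_W/n)$ maps onto $(\Z/2)^2$.
The classes lost by compactifying $U$ thus reappear on $W$.
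\end{example}

\end{document}
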